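\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\bp{{\mathbb P}}
\newcommand\ba{{\mathbb A}}
\newcommand\ff{{\mathbb F}}
\newcommand\sco{\mathscr O}
\newcommand\scc{\mathscr C}
\newcommand\scl{\mathscr L}
\newcommand\scx{\mathscr X}
\newcommand\mg{\mathscr M_g}
\newcommand\hg{\mathscr H_g}
\newcommand\ag{\mathscr A_g}
\newcommand\ago{\mathscr A_g^{\circ}}
\newcommand\ig{\mathscr I_g}
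\newcommand\bfl{\mathbf L}
\newcommand\bfq{\mathbf Q}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\lie{Lie}
\DeclareMathOperator\res{Res}
\DeclareMathOperator\tr{Tr}
\DeclareMathOperator\isom{Isom}
\DeclareMathOperator\ct{Cot}

\title[The Torelli map along the hyperelliptic locus]{The local structure of the Torelli map along the hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g \geq 3$. We determine the Torelli map over $\spec \bz$, \'etale locally, at every hyperelliptic curve of genus $g$. Up to a smooth factor, it is the map which multiplies two monic linear forms in $g-1$ variables, and its restriction to the hyperelliptic locus is the map which squares one such form. It follows that in characteristic $2$ the hyperelliptic locus is a finite flat purely inseparable cover, of degree $2^{g-2}$, of a smooth substack of $\ag$. We also describe the singularities of its image over $\bz$, and we find exactly the rings over which the Torelli theorem holds for hyperelliptic curves.
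\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $g \geq 3$. We write $\mg$, $\hg$ and $\ag$ for the moduli stacks over $\spec \bz$ of smooth genus $g$ curves, of hyperelliptic genus $g$ curves, and of principally polarized abelian schemes of dimension $g$. Curves are always smooth and proper with geometrically connected fibers. Let $\tau_g : \mg \to \ag$ be the Torelli map $C \mapsto J(C)$, and let $\phi_g : \hg \to \ag$ be its restriction. A ring in a subscript indicates base change.

At a non-hyperelliptic curve, $\tau_g$ is unramified \cite[Theorems 2.6 and 2.7]{OS}, and so it looks \'etale locally like a linear embedding. The purpose of this paper is to find out what it looks like at a hyperelliptic curve. The difficulty is at the prime $2$, as the following theorem of Landesman shows.

\begin{theorem}[{\cite[Theorem 1.2]{Lan}}]\label{theorem:landesman}
The map $\phi_g$ is a finite radicial morphism followed by an open immersion, and it is an immersion over $\bz[1/2]$. At each geometric point of characteristic $2$, its differential has a kernel of dimension $g-2$.
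\end{theorem}

In characteristic $2$ this describes $\phi_g$ to first order. Our main theorem describes it to all orders, in mixed as well as in pure characteristic, and does the same for $\tau_g$. To state it, let $\bfl_n \simeq \ba^n_\bz$ and $\bfq_n \simeq \ba_\bz^{n(n+3)/2}$ be the spaces of linear and quadratic forms in $T_0, \ldots, T_n$ which are monic in $T_0$:
\[
T_0 + \sum_{i=1}^n x_i T_i, \qquad\qquad T_0^2 + \sum_{i=1}^n s_i T_0T_i + \sum_{1 \leq i \leq j \leq n} q_{ij} T_iT_j .
\]
Let $\mu_n : \bfl_n \times \bfl_n \to \bfq_n$ be multiplication. If the two linear forms have coefficients $x_i$ and $y_i$, then $\mu_n$ is given by
\begin{equation}\label{equation:model}
s_i = x_i + y_i, \qquad q_{ii} = x_iy_i, \qquad q_{ij} = x_iy_j + x_jy_i \quad (i<j).
\end{equation}

\begin{theorem}\label{theorem:normal-form}
Every point in the image of $\phi_g$ has an \'etale neighborhood $Y \to \ag$ admitting a smooth morphism $Y \to \bfq_{g-2}$, of relative dimension $g+1$, which fits in a diagram of fiber squares
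\[
\begin{tikzcd}
\hg \times_{\ag} Y \ar{r} \ar{d} & \mg \times_{\ag} Y \ar{r} \ar{d} & Y \ar{d} \\
\bfl_{g-2} \ar{r}{\Delta} & \bfl_{g-2} \times \bfl_{g-2} \ar{r}{\mu_{g-2}} & \bfq_{g-2}.
\end{tikzcd}
\]
Here $\Delta$ is the diagonal. The involution of $\mg \times_{\ag} Y$ induced by the automorphism $-1$ of the universal abelian scheme corresponds to exchanging the two linear forms.
\end{theorem}

Informally, an abelian variety near a hyperelliptic Jacobian determines a quadratic form. To realize the abelian variety as a Jacobian is to factor the form, and the curve is hyperelliptic when the two factors agree. In particular $\phi_g$ is a smooth base change of the squaring map
\begin{equation}\label{equation:squaring}
\nu_{n} : \bfl_n \to \bfq_n, \qquad s_i = 2x_i, \quad q_{ii} = x_i^2, \quad q_{ij} = 2x_ix_j \quad (i<j),
\end{equation}
for $n = g-2$. The assertions of Theorem~\ref{theorem:landesman} are visible in these equations, and so is a good deal more. Below, $\ago \subset \ag$ is the open substack obtained by removing the Jacobians of singular stable curves of compact type. Both $\tau_g$ and $\phi_g$ are finite over it.

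\begin{theorem}\label{theorem:hyperelliptic}
Let $g \geq 3$.
\begin{enumerate}
\item For a field $k$ of characteristic $2$, the scheme theoretic image $\mathscr H'_{g,k}$ of $\phi_{g,k}$ in $\mathscr A^\circ_{g,k}$ is smooth of dimension $2g-1$. The map $\mathscr H_{g,k} \to \mathscr H'_{g,k}$ is finite locally free of degree $2^{g-2}$. Its fiber over a point with values in an algebraically closed field $K$ is $\spec K[\varepsilon_1, \ldots, \varepsilon_{g-2}]/(\varepsilon_1^2, \ldots, \varepsilon_{g-2}^2)$.
\item The scheme theoretic image $\ig$ of $\phi_g$ in $\ago$ is Cohen--Macaulay and flat over $\bz$, with normalization $\hg$. The least positive integer killing $(\phi_{g})_*\sco_{\hg}/\sco_{\ig}$ is $2^{\lfloor (g-1)/2 \rfloor}$. The fiber of $\ig$ over $\ff_2$ is supported on $\mathscr H'_{g,\ff_2}$ with multiplicity $2^{g-2}$, and its tangent space at each geometric point is the whole tangent space of $\mathscr A_{g,\ff_2}$.
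\item Let $B$ be a ring over which there exists a hyperelliptic curve of genus $g$. The functor $\hg(B) \to \ag(B)$ is fully faithful if and only if $B$ has no nonzero element $\varepsilon$ with $2\varepsilon = \varepsilon^2 = 0$.
\item Let $\mathscr B_g \to \ag$ be the relative Hilbert scheme, with Hilbert polynomial $(g-1)t+1$, of the bundle of lines in the Lie algebra of the universal abelian scheme. The lift $\hg \to \mathscr B_g$ of $\phi_g$ which records the image of the canonical map is an immersion over all of $\spec \bz$.
\end{enumerate}
\end{theorem}

For instance, the hyperelliptic Torelli theorem, in the sense of (3), holds over $\bz_2$ and fails over $\bz/4\bz$. Part (4) identifies what the Jacobian forgets at the prime $2$, namely the position of a rational normal curve.

\begin{remark}\label{remark:earlier}
Besides \cite{Lan}, the closest earlier work is that of Oort and Steenbrink. Over a field of characteristic not $2$, they show that the moduli space of curves with level structure, divided by $\pm 1$, is immersed in the corresponding moduli space of abelian varieties \cite[Theorem 3.1]{OS}. Over such a field Theorem~\ref{theorem:normal-form} is a reformulation of their result, from which Ricolfi \cite{Ric} obtained the fibers of $\tau_g$. So the new content of Theorem~\ref{theorem:normal-form} is at the prime $2$. There the map of coarse spaces is not an immersion once $g \geq 5$ \cite[Corollary 5.3]{OS}, and $\tau_g$ is no longer a quotient by an involution followed by an immersion. Remark~\ref{remark:five} explains this threshold in terms of $\mu_n$. Wild ramification of these moduli spaces, and its effect on fields of moduli, was studied by Sekiguchi \cite{Sek}. The generic degree of $\phi_{g,\ff_2}$ is an invariant of that kind, and we make no claim of novelty for the number $2^{g-2}$ on its own.
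\end{remark}

The proof of Theorem~\ref{theorem:normal-form} has two steps. In the first, we add two marked points and study the map $(C,a,b) \mapsto (J(C), a-b)$ to the universal abelian scheme, near a hyperelliptic curve with a conjugate pair of points. Here two linear forms present themselves: the tangent directions to the Abel--Jacobi curve at $a$ and at $b$. An identity of Fay \cite{Fay} shows that their product is a function of $(J(C), a-b)$. This identity is an analytic form of the reducibility of $\Theta \cap \Theta_{a-b}$ used in Weil's proof of the Torelli theorem \cite{Wei}. We make it work integrally by means of the Gauss map, the tool of Andreotti's proof \cite{And}. A dimension count then shows that the coefficients of the product, together with $g+1$ further functions, are coordinates on the universal abelian scheme. In the second step we remove the marked points, by requiring them to be zeros of a fixed differential.

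The paper is organized as follows. Section~\ref{section:background} collects the results we quote. In Section~\ref{section:setup} we introduce the local rings to be compared and find coordinates on the moduli of curves. In Section~\ref{section:abelian} we find coordinates on the universal abelian scheme. Theorems~\ref{theorem:normal-form} and~\ref{theorem:hyperelliptic} are proved in Sections~\ref{section:proof-normal-form} and~\ref{section:proof-hyperelliptic}. Section~\ref{section:examples} contains further consequences and examples.

\section{Background}\label{section:background}

We recall what we need about $\hg$ in \S\ref{subsection:hg}, about the Torelli map in \S\ref{subsection:torelli}, and about theta functions in \S\ref{subsection:fay}. In \S\ref{subsection:germs} we fix terminology for local coordinates.

\subsection{The stack of hyperelliptic curves}\label{subsection:hg}

An object of $\hg$ over a scheme $S$ is a genus $g$ curve $C$ over $S$ with a finite locally free map $\pi : C \to P$ of degree $2$ to a genus $0$ curve over $S$. The stack $\hg$ is smooth over $\bz$ of relative dimension $2g-1$, and $\hg \to \mg$ is a closed immersion \cite[Proposition 2.6 and Lemma 2.9]{Lan}. The stacks $\mg$ and $\ag$ are smooth Deligne--Mumford stacks of finite type over $\bz$, of relative dimensions $3g-3$ and $g(g+1)/2$.

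The hyperelliptic involution $\iota$ of $C$ is given on $\pi_*\sco_C$ by $f \mapsto \tr(f) - f$. It acts by $-1$ on $J(C)$ and on regular differentials. The canonical map of $C$ is the composition of $\pi$ with an embedding of $P$ as a family of rational normal curves of degree $g-1$. These facts are classical over fields. They hold over any base because they may be checked on the universal family, whose base is reduced; see also \cite{LK}.

\subsection{The Torelli map}\label{subsection:torelli}

Let $C$ and $C'$ be genus $g$ curves over an algebraically closed field. The Torelli theorem \cite[Theorem 12.1]{Mil} says that the set of polarized isomorphisms $J(C') \to J(C)$ is in bijection with $\isom(C',C)$ if $C$ is hyperelliptic, and with $\isom(C',C) \times \{\pm 1\}$ otherwise.

\begin{lemma}\label{lemma:finite}
The map $\tau_g : \mg \to \ago$ is representable and finite. Its geometric fiber over a hyperelliptic Jacobian has exactly one point.
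\end{lemma}

\begin{proof}
The Torelli map extends to a proper map on the stack of stable curves of compact type \cite[Lemma 6.1]{Lan}, so $\ago$ is indeed open. The theta divisor of such a curve is irreducible exactly when the curve is smooth. Hence the preimage of $\ago$ is $\mg$, and $\mg \to \ago$ is proper. By the Torelli theorem it is injective on automorphism groups, hence representable, and it is quasi-finite with the stated fibers.
\end{proof}

The only infinitesimal information about $\tau_g$ that we use is the following. It holds because the codifferential of $\tau_g$ is the multiplication map $\sym^2 H^0(C,\omega_C) \to H^0(C, \omega_C^{\otimes 2})$.

\begin{lemma}[{\cite[Proposition 3.1]{Lan}}]\label{lemma:rank}
At a hyperelliptic curve over an algebraically closed field $k$ of any characteristic, the differential of $\tau_{g,k}$ has rank $2g-1$.
\end{lemma}

\subsection{Fay's identity}\label{subsection:fay}

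Let $X$ be an abelian scheme over a local ring, let $\scl$ be a line bundle inducing a principal polarization, let $\theta$ generate $H^0(X,\scl)$, and let $\Theta$ be its divisor. There are two ways to produce sections of $\scl^{\otimes 2}|_\Theta$.

First, regard $D \in \lie X$ as an invariant vector field. Differentiating $\theta$ in local trivializations of $\scl$ gives a well defined section $D\theta$ of $\scl|_\Theta$, and we may multiply two such sections. Second, for a section $e$ of $X$, the theorem of the square gives an isomorphism $t_e^*\scl \otimes t_{-e}^*\scl \simeq \scl^{\otimes 2}$, unique up to a unit of the base ring. Using it, we put
\[
\psi_e := (t_e^*\theta \cdot t_{-e}^*\theta)|_\Theta \in H^0(\Theta, \scl^{\otimes 2}|_\Theta).
\]

\begin{lemma}[Fay]\label{lemma:fay}
Suppose $X$ is the polarized Jacobian of a curve over $\bc$, and let $a \neq b$ be points of the curve. Let $D_a, D_b \in \lie X$ be tangent to the Abel--Jacobi curve at $a$ and $b$. Then $\psi_{a-b}$ and $D_a\theta \cdot D_b\theta$ are linearly dependent.
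\end{lemma}

\begin{proof}
The statement is unaffected by translating $\scl$, so we may take for $\theta$ the Riemann theta function $\vartheta$. By \cite[Corollary 2.12]{Fay} (see also \cite[Chapter IIIb, \S1]{Mum}), there are constants $c_1, c_2$ such that, with $e \in \bc^g$ representing $a-b$,
\[
D_aD_b \log \vartheta(z) = c_1 + c_2\, \frac{\vartheta(z+e)\vartheta(z-e)}{\vartheta(z)^2}.
\]
Multiply by $\vartheta(z)^2$ and restrict to $\vartheta(z) = 0$.
\end{proof}

\subsection{Local coordinates}\label{subsection:germs}

Fix a prime $p$, let $k = \overline{\ff}_p$, and let $W$ be the strict henselization of $\bz_{(p)}$ with residue field $k$. For a local $W$-algebra $B$ with residue field $k$, put
\[
\ct(B) := \fm_B/(\fm_B^2 + pB).
\]
This is functorial for local $W$-algebra maps.

\begin{definition}
A \emph{smooth germ} is the strict henselization $B$ of a smooth Deligne--Mumford stack over $\bz$ at a $k$-point. Elements of $\fm_B$ are \emph{coordinates} if their classes form a basis of $\ct(B)$.
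\end{definition}

By the Jacobian criterion, a choice of coordinates identifies $B$ with the strict henselization of an affine space over $\bz$ at the origin of the fiber over $k$. Consequently, a local $W$-algebra map of smooth germs which is bijective on $\ct$ is an isomorphism, and the quotient of a smooth germ by some of its coordinates is a smooth germ.

\section{The general setup}\label{section:setup}

In this section and the next we fix a hyperelliptic curve $C_0$ of genus $g$ over $k = \overline{\ff}_p$, where $p$ is any prime. We put $n := g-2$.

\subsection{Four local rings}

Let $A$ be the strict henselization of $\ag$ at $J(C_0)$, and let $\scx$ be the universal abelian scheme over $A$. By Lemma~\ref{lemma:finite},
\[
\mg \times_{\ag} \spec A = \spec R
\]
for a finite local $A$-algebra $R$. Since $R$ is strictly henselian and $\spec R$ is a limit of \'etale neighborhoods of $C_0$, the ring $R$ is the strict henselization of $\mg$ at $C_0$. As an $A$-scheme, $\spec R$ classifies pairs $(C,\alpha)$, where $C$ is a curve and $\alpha$ is a polarized isomorphism from $J(C)$ to the pullback of $\scx$. Let $\sigma$ be the $A$-algebra involution of $R$ given by $(C,\alpha) \mapsto (C,-\alpha)$. Let $I \subset R$ be the ideal of the hyperelliptic locus, and let $\scc$ be the universal curve over $R$.

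The $A$-scheme $\scc \times_R \scc$ classifies quadruples $(C,\alpha,a,b)$, with $a$ and $b$ sections of $C$. It has an involution covering $\sigma$, which we also call $\sigma$, and a map $\delta$ to $\scx$:
\[
\sigma(C,\alpha,a,b) := (C,-\alpha,b,a), \qquad \delta(C,\alpha,a,b) := \alpha(\sco_C(a-b)).
\]
Evidently $\delta \circ \sigma = \delta$.

Choose $a_0 \in C_0(k)$ at which the hyperelliptic map is \'etale, and let $b_0 := \iota(a_0) \neq a_0$. Because $\iota$ acts by $-1$ on $J(C_0)$, the point $(a_0,b_0)$ of $\scc \times_R \scc$ is fixed by $\sigma$. Its image $e_0 \in \scx(k)$ is nonzero. Let $R^+$ and $A^+$ be the strict henselizations of $\scc \times_R \scc$ at $(a_0,b_0)$ and of $\scx$ at $e_0$. We obtain a commutative square of smooth germs
\begin{equation}\label{equation:square}
\begin{tikzcd}
A^+ \ar{r}{\delta^*} & R^+ \\
A \ar{r} \ar{u} & R. \ar{u}
\end{tikzcd}
\end{equation}
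The right vertical map commutes with $\sigma$, and the horizontal maps land in the $\sigma$-invariants. The vertical maps come from smooth morphisms, so they are injective on $\ct$. We have
\[
\dim \ct(A) = \frac{g(g+1)}{2}, \qquad \dim \ct(A^+) = \frac{g(g+3)}{2}, \qquad \dim \ct(R) = 3g-3.
\]

\subsection{Two linear forms}\label{subsection:forms}

Given $(C,\alpha)$, pulling back along $\alpha$ and an Abel--Jacobi map identifies invariant differentials on the pullback of $\scx$ with regular differentials on $C$. The identification does not depend on the base point of the Abel--Jacobi map, and it changes sign with $\alpha$.

\begin{definition}
An $A$-basis $\omega_0, \ldots, \omega_{n+1}$ of the invariant differentials on $\scx$ is \emph{adapted} if, on $C_0$, the form $\omega_0$ is nonzero at $a_0$, the forms $\omega_1, \ldots, \omega_{n+1}$ vanish at $a_0$, and the zero of $\omega_{n+1}$ at $a_0$ is simple.
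\end{definition}

Adapted bases exist because the canonical map of $C_0$ is unramified at $a_0$. Since $\iota^*\omega_i = -\omega_i$ on $C_0$, the same conditions then hold at $b_0$. Fix an adapted basis, and let $T_0, \ldots, T_{n+1}$ be the dual basis of $\lie \scx$. With $a$ and $b$ the tautological sections over $R^+$, define
\[
x_i := \frac{\omega_i}{\omega_0}(a), \qquad y_i := \frac{\omega_i}{\omega_0}(b) \qquad (1 \leq i \leq n+1).
\]
These lie in $\fm_{R^+}$, and $\sigma$ exchanges $x_i$ with $y_i$. The vectors
\begin{equation}\label{equation:forms}
U := T_0 + \sum_{i=1}^{n+1} x_iT_i, \qquad V := T_0 + \sum_{i=1}^{n+1} y_iT_i
\end{equation}
of $\lie \scx \otimes_A R^+$ are tangent to the Abel--Jacobi curve at $a$ and at $b$.

The function $\omega_{n+1}/\omega_0$ is a uniformizer of $C_0$ at both $a_0$ and $b_0$. So $x_{n+1}, y_{n+1}$ complete any coordinates on $R$ to coordinates on $R^+$, and $R \to R^+/(x_{n+1},y_{n+1})$ is an isomorphism. This gives a retraction
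\[
\rho : R^+ \to R, \qquad \ker \rho = (x_{n+1},y_{n+1}).
\]
It commutes with $\sigma$ because its kernel is $\sigma$-stable. Geometrically, $\rho$ corresponds to the two disjoint sections $\bar a, \bar b$ of $\scc$, through $a_0$ and $b_0$, along which $\omega_{n+1}$ vanishes. Write $\bar x_i := \rho(x_i)$ and $\bar y_i := \rho(y_i)$.

\subsection{Coordinates on the moduli of curves}

We first check that the two linear forms coincide exactly on the hyperelliptic locus.

\begin{lemma}\label{lemma:ideal}
We have $I = (\bar x_1 - \bar y_1, \ldots, \bar x_n - \bar y_n)$. These $n$ generators are linearly independent in $\ct(R)$.
\end{lemma}

\begin{proof}
Over $R/I$ the hyperelliptic involution negates every $\omega_i$. Thus $\iota(\bar a)$ and $\bar b$ are both sections through $b_0$ of the zero scheme of $\omega_{n+1}$. That scheme is \'etale over the base at $b_0$, so $\iota(\bar a) = \bar b$. Hence $\bar x_i - \bar y_i \in I$.

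Conversely, work over $R' := R/(\bar x_1 - \bar y_1, \ldots, \bar x_n - \bar y_n)$, with $C := \scc_{R'}$ and $D := \bar a + \bar b$. Consider the exact sequence
\[
H^0(C, \sco(D)) \to H^0(D, \sco(D)|_D) \to H^1(C,\sco) = H^0(C,\omega_{C/R'})^\vee .
\]
Up to sign, the second map sends a principal part $\xi$ to the functional $\omega \mapsto \res_{\bar a} \xi\omega + \res_{\bar b} \xi\omega$. As $\omega_0$ is nowhere zero on $D$, there is a generator $\xi$ of $\sco(D)|_D$ with $\res_{\bar a} \xi\omega_0 = 1$ and $\res_{\bar b}\xi\omega_0 = -1$. Its functional kills $\omega_0$, and it sends $\omega_i$ to $\bar x_i - \bar y_i = 0$ for $1 \leq i \leq n+1$. So $\xi$ lifts to a section $f$ of $\sco(D)$. The sections $1$ and $f$ generate $\sco(D)$ and define a map $C \to \bp^1_{R'}$ of degree $2$ on each fiber. This map is finite, and it is flat by the fibral criterion. Therefore $C$ is hyperelliptic, which means that $I$ maps to zero in $R'$.

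Finally, $\hg$ is smooth over $\bz$ of codimension $n$ in $\mg$, so the image of $I$ in $\ct(R)$ has dimension $n$.
\end{proof}

\begin{proposition}\label{proposition:curve-coordinates}
For a suitable adapted basis, there are $u_1, \ldots, u_{g+1} \in \fm_A$ such that
\begin{enumerate}
\item $u_1, \ldots, u_{g+1}, \bar x_1, \ldots, \bar x_n, \bar y_1, \ldots, \bar y_n$ are coordinates on $R$, and
\item $u_1, \ldots, u_{g+1}, x_1, \ldots, x_{n+1}, y_1, \ldots, y_{n+1}$ are coordinates on $R^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E \subset \ct(R)$ be the image of $\ct(A)$. It has dimension $2g-1$ by Lemma~\ref{lemma:rank}. The operator $1-\sigma$ kills $E$ and sends $\bar x_i$ to $\bar x_i - \bar y_i$. These differences are independent by Lemma~\ref{lemma:ideal}, and $(2g-1) + n = 3g-3$. Hence, for any adapted basis,
\[
\ct(R) = E \oplus \langle \bar x_1, \ldots, \bar x_n \rangle \qquad \text{and} \qquad E = \ker(1-\sigma).
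\]
In particular the classes of $\bar x_i + \bar y_i$, for $1 \leq i \leq n$, lie in $E$.

We can arrange that these $n$ classes are independent. For $p = 2$ this is Lemma~\ref{lemma:ideal}. For odd $p$, replace $\omega_i$ by $\omega_i + c_i\omega_0$ for $1 \leq i \leq n$, with $c_i \in \fm_A$. The basis stays adapted, $\rho$ is unchanged, and $\bar x_i + \bar y_i$ changes by $2c_i$. So we may give these classes any values in $E$ we like.

Now choose $u_1, \ldots, u_{g+1} \in \fm_A$ completing them to a basis of $E$. Then the $u_j$, the $\bar x_i + \bar y_i$ and the $\bar x_i$ form a basis of $\ct(R)$, which proves (1). Part (2) follows, since $R^+/(x_{n+1},y_{n+1}) \simeq R$.
\end{proof}

From now on we fix such a basis and such elements $u_j$.

\section{Coordinates on the universal abelian scheme}\label{section:abelian}

Let $s_i, q_{ij} \in R^+$, for $1 \leq i \leq j \leq n+1$, be given by \eqref{equation:model}. They are the coefficients of the product $UV$ of the forms \eqref{equation:forms} in $\sym^2 (\lie \scx) \otimes_A R^+$. Here $\sym^2$ is the degree $2$ part of the symmetric algebra. We show in \S\ref{subsection:descend} that these coefficients come from $A^+$, and in \S\ref{subsection:count} that they are part of a coordinate system there.

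\subsection{The product of the two forms comes from $A^+$}\label{subsection:descend}

A polarization is \'etale locally induced by a line bundle \cite[I.1.6]{FC}. As $A$ is strictly henselian, we may choose $\scl$, $\theta$ and $\Theta$ on $\scx$ as in \S\ref{subsection:fay}. We do not ask that $\scl$ be symmetric. The special fiber $\Theta_0$ is a translate of the divisor $W_{g-1}$ of effective classes of degree $g-1$ on $C_0$, so it is integral.

Positive powers of $\scl$ have no higher cohomology on the fibers of $\scx$, and $\theta^2$ is nonzero on each fiber. Hence
\[
F := H^0(\Theta, \scl^{\otimes 2}|_\Theta) = H^0(\scx, \scl^{\otimes 2})/A\theta^2
\]
is a finite free $A$-module whose formation commutes with base change. Define
\[
\gamma : \sym^2(\lie \scx) \to F, \qquad DD' \mapsto D\theta \cdot D'\theta .
\]

\begin{lemma}\label{lemma:gauss}
The map $\gamma$ has an $A$-linear left inverse.
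\end{lemma}

\begin{proof}
As $A$ is local, it suffices to show that $\gamma \otimes k$ is injective. An element of its kernel is a quadratic form on $H^0(C_0,\omega_{C_0})$ which vanishes on the conormal line to $\Theta_0$ at every smooth point. So it is enough to see that a general differential spans such a conormal line.

Regular differentials on $C_0$ are identified with forms of degree $g-1$ on $\bp^1$. Let $\omega$ correspond to a form with distinct roots, and let $D$ be a divisor on $C_0$ consisting of one point above each root. Then $\omega$ spans $H^0(\omega_{C_0}(-D))$, so $h^0(D) = 1$ by Riemann--Roch. The Abel map from the $(g-1)$st symmetric power is therefore an isomorphism onto $W_{g-1}$ near $D$. Thus $[D]$ is a smooth point of $W_{g-1}$, and its conormal line is $H^0(\omega_{C_0}(-D)) = k\omega$; see \cite[\S5]{Mil}.
\end{proof}

\begin{proposition}\label{proposition:descend}
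There are $\tilde s_i, \tilde q_{ij} \in \fm_{A^+}$, for $1 \leq i \leq j \leq n+1$, such that $\delta^*\tilde s_i = s_i$ and $\delta^* \tilde q_{ij} = q_{ij}$.
\end{proposition}

\begin{proof}
Let $e \in \scx(A^+)$ be the tautological section, and form $\psi_e \in F \otimes_A A^+$ as in \S\ref{subsection:fay}. We claim that
\begin{equation}\label{equation:fay}
\delta^*\psi_e = c \cdot \gamma(UV) \quad \text{in } F \otimes_A R^+, \qquad \text{for a unit } c \in R^+.
\end{equation}

First, both $\delta^*\psi_e$ and $\gamma(UV)$ are nonzero modulo $\fm_{R^+}$. For $\gamma(UV)$, which reduces to $\gamma(T_0^2)$, this follows from Lemma~\ref{lemma:gauss}. For $\delta^*\psi_e$, recall that $e_0 \neq 0$ and the polarization is principal. So the integral divisors $t_{\pm e_0}^*\Theta_0$ differ from $\Theta_0$, and $\psi_{e_0}$ is a product of two nonzero sections on the integral scheme $\Theta_0$.

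Second, $R^+$ is a countable domain of characteristic $0$, so it embeds in $\bc$. An embedding gives a complex curve with two distinct points $a$ and $b$, and it takes our two vectors to the two sections compared in Lemma~\ref{lemma:fay}. Thus $\delta^*\psi_e \wedge \gamma(UV)$ vanishes over $\bc$, and hence over $R^+$. In a free module over a local ring, two vectors with nonzero reductions and zero wedge product differ by a unit. This proves \eqref{equation:fay}.

Let $r$ be a left inverse of $\gamma$. Then $r(\psi_e)$ is a quadratic form in $T_0, \ldots, T_{n+1}$ with coefficients in $A^+$, and $\delta^* r(\psi_e) = c\,UV$. Its $T_0^2$ coefficient maps to $c$, so it is a unit of $A^+$. Divide $r(\psi_e)$ by this unit, and let $\tilde s_i, \tilde q_{ij}$ be the coefficients of the resulting monic form. They lie in $\fm_{A^+}$ because their images lie in $\fm_{R^+}$.
\end{proof}

\subsection{Counting invariants}\label{subsection:count}

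The $q_{ij}$ vanish to second order, so $\ct(R^+)$ cannot detect them. We use the cotangent space of the ring of invariants instead. Define local $k$-algebras
\[
N := (\widehat R/p\widehat R)^\sigma, \qquad N^+ := (\widehat{R^+}/p\widehat{R^+})^\sigma,
\]
where hats denote completion. There are local maps $A \to N$, $A^+ \to N^+$ and $N \to N^+$, compatible with \eqref{equation:square}.

\begin{lemma}\label{lemma:independent}
The elements $u_1, \ldots, u_{g+1}$ and $s_i, q_{ij}$, for $1 \leq i \leq j \leq n+1$, are linearly independent in $\ct(N^+)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition:curve-coordinates}, $N^+$ is the ring of power series in $k[[u,x,y]]$ which are unchanged by exchanging $x$ with $y$. The invariant linear forms are spanned by the $u_j$ and the $s_i$. So an element of $\fm_{N^+}^2$ has no linear term, and its quadratic term is a quadratic form $G(u,s)$.

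Suppose a linear combination of our elements lies in $\fm_{N^+}^2$. Its linear term vanishes, so it is of the form $\sum c_{ij}q_{ij}$, and then $\sum c_{ij}q_{ij} = G(u,s)$ for some $G$. Setting $y = 0$ gives $G(u,x) = 0$, so $G = 0$. Distinct $q_{ij}$ have no monomial in common, and therefore all $c_{ij}$ vanish.
\end{proof}

\begin{corollary}\label{corollary:abelian-coordinates}
The elements $u_1, \ldots, u_{g+1}$ and $\tilde s_i, \tilde q_{ij}$, for $1 \leq i \leq j \leq n+1$, are coordinates on $A^+$. The map $\ct(A) \to \ct(N)$ is injective.
\end{corollary}

\begin{proof}
The images of these elements in $\ct(N^+)$ are independent, and their number is
\[
(g+1) + (g-1) + \frac{g(g-1)}{2} = \frac{g(g+3)}{2} = \dim \ct(A^+).
\]
So they form a basis of $\ct(A^+)$, and $\ct(A^+) \to \ct(N^+)$ is injective. Since $\ct(A) \to \ct(A^+)$ is injective, so is $\ct(A) \to \ct(N^+)$. This last map factors through $\ct(N)$.
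\end{proof}

\section{Proof of Theorem~\ref{theorem:normal-form}}\label{section:proof-normal-form}

Proposition~\ref{proposition:curve-coordinates} and Corollary~\ref{corollary:abelian-coordinates} say that $\delta$ is locally the product of $\mu_{n+1}$ with $\ba^{g+1}$. It remains to discard the marked points, which amounts to setting $T_{n+1} = 0$.

\begin{proposition}\label{proposition:slice}
The elements $u_1, \ldots, u_{g+1}$ can be completed to coordinates on $A$ by elements $S_i, Q_{ij}$, for $1 \leq i \leq j \leq n$, whose images in $R$ are
\[
S_i \mapsto \bar x_i + \bar y_i, \qquad Q_{ii} \mapsto \bar x_i \bar y_i, \qquad Q_{ij} \mapsto \bar x_i \bar y_j + \bar x_j \bar y_i \quad (i<j).
\]
\end{proposition}

\begin{proof}
Let
\[
A' := A^+/(\tilde s_{n+1}, \tilde q_{1,n+1}, \ldots, \tilde q_{n+1,n+1}).
\]
We have divided by $n+2 = g$ of the coordinates of Corollary~\ref{corollary:abelian-coordinates}. So $A'$ is a smooth germ with $\dim \ct(A') = \dim \ct(A)$, and the remaining ones are coordinates on it.

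The map $\rho \circ \delta^* : A^+ \to R$ kills the $g$ elements above, because $\rho$ kills $x_{n+1}$ and $y_{n+1}$. It therefore induces a map $A' \to R$. This map lands in the invariants, since $\rho$ commutes with $\sigma$. The composition $A \to A' \to R$ is the structure map of $R$, since $\rho$ is a retraction. Hence the injection $\ct(A) \to \ct(N)$ of Corollary~\ref{corollary:abelian-coordinates} factors through $\ct(A')$. It follows that $\ct(A) \to \ct(A')$ is injective, hence bijective, and so $A \to A'$ is an isomorphism. Take $S_i$ and $Q_{ij}$ to be the preimages of the classes of $\tilde s_i$ and $\tilde q_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:normal-form}]
First consider the point $J(C_0)$, with $C_0$ hyperelliptic over $\overline{\ff}_p$ as above. The coordinates of Proposition~\ref{proposition:slice} identify $A$ with the strict henselization of $\ba^{g+1} \times \bfq_n$ at the origin. That proposition also gives a map of $A$-algebras
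\begin{equation}\label{equation:comparison}
A \otimes_{\sco(\bfq_n)} \sco(\bfl_n \times \bfl_n) \to R, \qquad x_i \mapsto \bar x_i, \quad y_i \mapsto \bar y_i.
\end{equation}
In \eqref{equation:model}, $x_i$ and $y_i$ are roots of $X^2 - s_iX + q_{ii}$. So $\mu_n$ is finite, and the origin is the only point above the origin. The source of \eqref{equation:comparison} is therefore the strict henselization of $\ba^{g+1} \times \bfl_n \times \bfl_n$ at the origin. By Proposition~\ref{proposition:curve-coordinates}(1), the map \eqref{equation:comparison} takes coordinates to coordinates, so it is an isomorphism. It matches the exchange of the two factors with $\sigma$. By Lemma~\ref{lemma:ideal}, it matches the ideal of the diagonal with $I$.

All of these data are of finite presentation over $A$, so they spread out to an \'etale neighborhood $Y \to \ago$ of $J(C_0)$. After shrinking $Y$, the map $Y \to \ba^{g+1} \times \bfq_n$ is \'etale. Its second component is the required smooth morphism.

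Finally, the preimages in $\hg$ of the images of these neighborhoods form an open substack which contains every $\overline{\ff}_p$-point, for every $p$. As $\hg$ is of finite type over $\bz$, this substack is all of $\hg$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:hyperelliptic}}\label{section:proof-hyperelliptic}

We begin by computing the image of the squaring map $\nu_n$ of \eqref{equation:squaring}. Let $\Gamma \subset \bz[x_1, \ldots, x_n]$ be the subring generated by the $2x_i$, $x_i^2$ and $2x_ix_j$, so that $\spec \Gamma$ is the scheme theoretic image of $\nu_n$. Put $\Lambda := \bz[x_1^2, \ldots, x_n^2]$. For $M \subset \{1, \ldots, n\}$ write $x_M := \prod_{i \in M} x_i$. These monomials form a $\Lambda$-basis of $\bz[x_1, \ldots, x_n]$.

\begin{lemma}\label{lemma:image}
The ring $\Gamma$ is free over $\Lambda$, with basis $e_M := 2^{\lceil |M|/2 \rceil}x_M$. The reduced ring of $\Gamma/2\Gamma$ is $\Lambda/2\Lambda$. At each geometric point, $\spec \Gamma/2\Gamma$ has the same tangent space as $\bfq_{n,\ff_2}$.
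\end{lemma}

\begin{proof}
Grouping the factors of $x_M$ in pairs shows that $e_M \in \Gamma$. The $\Lambda$-span of the $e_M$ contains the generators of $\Gamma$. It is a ring, because if $M''$ is the symmetric difference of $M$ and $M'$, then $x_Mx_{M'} \in \Lambda x_{M''}$ and $\lceil |M|/2 \rceil + \lceil |M'|/2 \rceil \geq \lceil |M''|/2 \rceil$. This proves the first claim. The second follows because $e_M^2 \in 4\Lambda$ for $M \neq \emptyset$.

The substitutions $T_0 \mapsto T_0 + \sum c_iT_i$ define actions of $\mathbb G_a^n$ on $\bfl_n$ and $\bfq_n$ for which $\nu_n$ is equivariant. The action on $\bfl_n$ is transitive, so it suffices to prove the last claim at the origin. That is, we must show that the kernel of $\bz[s,q] \to \bz[x]$ lies in $(2) + (s,q)^2$. This kernel is homogeneous when $s_i$ has weight $1$ and $q_{ij}$ has weight $2$. It is zero in weights at most $1$, and everything of weight at least $3$ lies in $(s,q)^2$. An element of weight $2$ has the form $\sum c_{ij}q_{ij} + G(s)$ with $G$ a quadratic form. If it is in the kernel, then
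\[
\sum_i c_{ii}x_i^2 + \sum_{i<j} 2c_{ij}x_ix_j = -4G(x),
\]
so all $c_{ij}$ are even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:hyperelliptic}]
Let $n = g-2$. Scheme theoretic images of finite morphisms commute with flat base change. By Theorem~\ref{theorem:normal-form}, parts (1) and (2) therefore reduce to the corresponding statements for $\nu_n$.

(1) In characteristic $2$, the image of $\nu_n$ is the $n$-dimensional linear subspace on which the $s_i$ and the $q_{ij}$ with $i<j$ vanish. The map onto it is $(x_i) \mapsto (x_i^2)$. This is finite locally free of degree $2^n$, with the stated fibers. The dimension of $\mathscr H'_{g,k}$ is $n + (g+1) = 2g-1$.

(2) By Lemma~\ref{lemma:image}, $\Gamma$ is finite free over the polynomial ring $\Lambda$, so it is Cohen--Macaulay and flat over $\bz$. Moreover, as $\Lambda$-modules,
\[
\bz[x]/\Gamma \simeq \bigoplus_M \Lambda/2^{\lceil |M|/2 \rceil}\Lambda .
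\]
So $\bz[x]$ is the normalization of $\Gamma$. Since $\spec \Gamma/2\Gamma \to \spec \Lambda/2\Lambda$ is a homeomorphism, the stalk of $\bz[x]/\Gamma$ at each point of characteristic $2$ has exponent exactly $2^{\lceil n/2 \rceil} = 2^{\lfloor (g-1)/2 \rfloor}$. The ring $\Gamma/2\Gamma$ is free of rank $2^n$ over $\Lambda/2\Lambda$, which is also its reduced ring. This gives the multiplicity. The statement on tangent spaces is the last claim of Lemma~\ref{lemma:image}.

(3) Given a hyperelliptic curve $C$ over $B$, form the finite $B$-scheme $Z := \hg \times_{\ag} \spec B$ using $J(C)$. The curve $C$ defines a section $z$ of $Z$. Since $\phi_g$ is representable, our functor is fully faithful exactly when $z$ is the only section of $Z$, for every $C$.

Let $z'$ be a section, and let $\mathfrak a \subset B$ be the ideal of the locus where $z = z'$. \'Etale locally on $\spec B$, Theorem~\ref{theorem:normal-form} identifies $z$ and $z'$ with monic linear forms $\ell$ and $\ell + \sum_{i \geq 1} \varepsilon_iT_i$ having the same square. The $\varepsilon_i$ then generate $\mathfrak a$. Comparing coefficients of $T_0T_i$ gives $2\varepsilon_i = 0$, and then comparing coefficients of $T_i^2$ gives $\varepsilon_i^2 = 0$. Hence every $\varepsilon \in \mathfrak a$ satisfies $2\varepsilon = \varepsilon^2 = 0$. If $B$ has no such nonzero element, then $z = z'$.

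Conversely, suppose $\varepsilon \neq 0$ and $2\varepsilon = \varepsilon^2 = 0$, and choose any $C$. By \eqref{equation:squaring}, the module of relative differentials of $\nu_n$ is free of rank $n$ over $\bz[x]/(2)$. So $z^*\Omega_{Z/B}$ is a projective $B/2B$-module of rank $n > 0$. It therefore has a nonzero map to the nonzero $B/2B$-module $\varepsilon B$. Since $\varepsilon B$ is a square zero ideal, adding the corresponding derivation to $z^* : \sco(Z) \to B$ produces a second section.

(4) The lift exists by \S\ref{subsection:hg}. Over $\ago$ it is finite, because $\phi_g$ is finite and $\mathscr B_g \to \ag$ is separated. Both stacks are of finite type over $\bz$. So by Nakayama's lemma it suffices to show that each nonempty fiber over an $\overline{\ff}_p$-point is a single reduced point.

Use the notation of Section~\ref{section:setup}, and let $P_0 \subset \bp^{g-1}_k$ be the canonical image of $C_0$. The fiber in question is $\spec R'$, where $R'$ is a quotient of $R/(I + \fm_AR)$ over which the canonical image of $\scc$ equals $P_0 \times_k \spec R'$. By Lemma~\ref{lemma:ideal} and Proposition~\ref{proposition:curve-coordinates}, the ideal $\fm_{R'}$ is generated by $\bar x_1, \ldots, \bar x_n$. The image of $\bar a$ is the $R'$-point $[1 : \bar x_1 : \cdots : \bar x_n : 0]$, which lies both on $P_0$ and on the hyperplane $\omega_{n+1} = 0$. This hyperplane meets $P_0$ transversely at $[1:0:\cdots:0]$, because $\omega_{n+1}$ has a simple zero at $a_0$. Hence all $\bar x_i$ vanish in $R'$, and $R' = k$.
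\end{proof}

\section{Remarks and examples}\label{section:examples}

Theorem~\ref{theorem:normal-form} also gives a form of the Torelli theorem for families in which only the special fiber is hyperelliptic.

\begin{corollary}\label{corollary:families}
Let $C$ and $C'$ be genus $g$ curves over a strictly henselian local ring $B$, and suppose the special fiber of $C$ is hyperelliptic. Let $f : J(C') \to J(C)$ be a polarized isomorphism. Then there are linear forms $\lambda_+, \lambda_- \in B[T_1, \ldots, T_{g-2}]$ with $\lambda_+\lambda_- = 0$, such that the coefficients of $\lambda_\pm$ cut out the closed subscheme of $\spec B$ over which $\pm f$ comes from an isomorphism of curves.
\end{corollary}

\begin{proof}
The map $\spec B \to \ag$ given by $J(C)$ lifts to a neighborhood $Y$ as in Theorem~\ref{theorem:normal-form}. The pairs $(C,\mathrm{id})$ and $(C',f)$ then give two factorizations $\ell_1\ell_2 = \ell_1'\ell_2'$ into monic linear forms. Comparing the terms linear in $T_0$ gives $\ell_1 + \ell_2 = \ell'_1 + \ell'_2$. Put $\lambda_+ := \ell_1' - \ell_1$ and $\lambda_- := \ell_1' - \ell_2$. Then
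\[
\lambda_+\lambda_- = (\ell_1')^2 - \ell_1'(\ell_1' + \ell_2') + \ell_1'\ell_2' = 0.
\]
The factorizations agree exactly where $\lambda_+$ vanishes, and they agree after an exchange of factors exactly where $\lambda_-$ vanishes.
\end{proof}

\begin{example}
For $g = 3$, the model is the double cover $(x,y) \mapsto (s,q) = (x+y,xy)$, and $\mathscr I_3$ has local equation $s^2 = 4q$. For $g = 4$, the image of $\mu_2$ is the hypersurface of singular conics. So near a hyperelliptic Jacobian, the locus of Jacobians in $\mathscr A_4$ has the equation
\[
q_{12}^2 - s_1s_2q_{12} + s_1^2q_{22} + s_2^2q_{11} - 4q_{11}q_{22} = 0
\]
in suitable \'etale coordinates over $\bz$. For any $g$, the fiber of $\mu_{g-2}$ over the origin is cut out by $y = -x$ and the elements $x_i^2$ and $2x_ix_j$. Away from characteristic $2$ this agrees with \cite{Ric}.
\end{example}

\begin{remark}\label{remark:five}
The functions \eqref{equation:model} are the elementary multisymmetric polynomials of two points of $\ba^n$. Over a field, they generate all invariants of the exchange of $x$ and $y$ if and only if the characteristic is not $2$ or $n \leq 2$; see \cite{Ryd}. In characteristic $2$, the first invariant they miss is $x_1x_2x_3 + y_1y_2y_3$, which needs $n \geq 3$. As $n = g-2$, this accounts for the bound $g \geq 5$ in \cite[Corollary 5.3]{OS}. Theorem~\ref{theorem:normal-form} says precisely which invariant functions do come from $\ag$.
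\end{remark}

\begin{example}
We make the $g-2$ inseparable directions in Theorem~\ref{theorem:hyperelliptic}(1) explicit. Over an algebraically closed field $k$ of characteristic $2$, consider the family of genus $g$ curves
\[
y^2 + y = \sum_{i=0}^g \frac{\beta_i}{(x-a_i)^2},
\]
with the $a_i$ distinct and the $\beta_i$ nonzero. Near the point $P_i$ above $x = a_i$, a smooth model is generated by $x$ and $(x-a_i)y$. The right side involves only the squares of $x$ and of the $a_j$. So $\partial/\partial a_i$ lifts, away from $P_i$, to a vector field killing $x$ and $y$, and it lifts, near $P_i$, to one killing $x-a_i$ and $y$. The two lifts differ by $\partial/\partial x$. Hence the Kodaira--Spencer class of $\partial/\partial a_i$ pairs with a quadratic differential $\varphi\,(dx)^2$ to give
\[
\res_{P_i} \varphi\,dx = \res_{x = a_i} \tr(\varphi)\,dx .
\]
For a product of two regular differentials we have $\varphi \in k(x)$, so the trace is zero. Thus these classes are killed by the differential of $\phi_g$. On the other hand, let $h = \prod_j (x-a_j)$. For $r \in k[x]$ of degree at most $g-3$, the quadratic differential $ry\,(dx)^2/h$ is regular, and it gives $r(a_i)/h'(a_i)$. So the classes span a space of dimension at least $g-2$, which must be the whole kernel. The deformations invisible to the Jacobian are those which move the branch points $a_i$ while fixing the $\beta_i$.
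\end{example}

\end{document}
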